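\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\End}{End}

\swapnumbers
\newtheorem{Th}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[subsubsection]{Remark}
\newtheorem{Pt}[subsubsection]{}

\title{\textbf{Supersingular Hecke modules\\ and dual equivariant cohomology:\\ a short proof in the case of $GL_2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

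\begin{document}
\maketitle

\begin{abstract}
P\'epin and Schmidt realized the simple supersingular modules over the mod $p$ pro-$p$-Iwahori-Hecke algebra of $GL_2$ in the equivariant $K$-theory and Chow groups of the dual flag variety. We give a short proof of their theorem, including its uniqueness and faithfulness assertions. One identity for divided differences constructs the Hecke action in both theories, and faithfulness follows by evaluating at two vectors. The proof also covers $p=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, $\F_q$ its residue field and $p$ the characteristic of $\F_q$. Over the complex numbers, Kazhdan-Lusztig \cite{KL87} and Ginzburg \cite{CG97} construct the simple modules over the Iwahori-Hecke algebra of a split reductive $F$-group from equivariant $K$-theory for the dual group. The basic ingredient is an action on the $K$-theory of the dual flag variety, through Lusztig's deformation \cite{L85} of the operators of Demazure \cite{D73,D74}.

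\medskip

Over $k=\overline{\F}_q$ one studies instead the pro-$p$-Iwahori-Hecke algebra $\cH^{(1)}$ and its supersingular modules. For $GL_2(F)$, Vign\'eras \cite{V04} decomposes $\cH^{(1)}$ into non-regular and regular components. Let $\hG=GL_{2/k}$ act on its flag variety $\hB=\mathbb{P}^1_k$. The main theorem of P\'epin and Schmidt \cite{PS19} has one part for each kind of component.

\medskip

In the non-regular case, the Demazure action on $K^{\hG}(\hB)[\q]$ has exactly one extension to the generic Iwahori-Hecke algebra with a prescribed action of the center. The extension is faithful, also at $\q=0$, and its reduction at a supersingular central character is the corresponding simple module. We prove this in \ref{thmK} and \ref{ssK}. In the regular case, the component algebra acts faithfully on a localization of $CH^{\hG}(\hB\amalg\hB)_k$. Each supersingular reduction has length four, and all its composition factors are the corresponding simple module. We prove this in \ref{thmCH} and \ref{ssCH}, without the hypothesis $p\neq2$ made in \cite{PS19}.

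\medskip

The proof in \cite{PS19} studies, in each theory, the equations for the matrix of the length zero generator $U$. It continues with three separate proofs of injectivity and the computation of a composition series, and it uses Vign\'eras' description of the centers and of the simple modules. In \cite{PS23} the same authors obtain a different realization, on the Vinberg monoid of $\hG$, which rests on the Bernstein presentation and again on Vign\'eras' classification. Recent work \cite{Du26,S26} builds on that second model. We do not know of another proof of the original theorem.

\medskip

Our starting point is that both cohomology rings are Laurent polynomial rings in two variables $x,y$, and that in both cases the Hecke algebra acts through two operators
$$
N(a)=g\cdot\frac{a(x,y)-a(y,x)}{x-y},\qquad U(a)=f\cdot a(y,x).
$$
Only $f$ and $g$ depend on the theory. As $N(1)=0$ and $N(x)=g$, linear relations among $1,U,N,UN$ are ruled out by evaluating at $1$ and then at $x$. This single argument, Proposition \ref{key}, gives faithfulness in both theories, the centers, and the simplicity of the reductions of $K$-theory. The passage to two copies of $\hB$ is then formal, and the composition factors in the regular case are read off from the kernel of $N$. We import only the presentations of the Hecke algebras (\ref{blocks}) and the standard descriptions of the two cohomology rings (\ref{recK}, \ref{recCH}).

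\medskip

Several ingredients are borrowed. The closed formulas for $U$ are noted in \cite[4.3.5]{PS19}, after the matrices have been found; here they are the definition. Reducing faithfulness to the independence of four operators is the strategy of \cite[3.4, 4.4]{PS19}. Writing a Hecke generator as a scalar plus a multiple of a divided difference is classical, cf.\ \cite{L85}. The matrix description in \ref{thmCH} is the usual one for the smash product of a graded ring, cf.\ \cite{CM84}.

\medskip

Two side statements of \cite{PS19} need a qualification, which does not affect the supersingular modules; see \ref{remunique} and \ref{remred}. The comparison with Galois representations in \cite[\S5]{PS19} is an application of the theorem, and we do not treat it.

\medskip

\emph{Notation:} $R$ always denotes an integral domain, and a subscript $R$ denotes extension of scalars. The letter $\q$ is an indeterminate, and $k$ is a $\Z[\q]$-algebra via $\q\mapsto0$. Modules are left modules.

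\section{Hecke algebras and divided differences}

\subsection{The component algebras}

\begin{Pt}\label{pres}
The generic Iwahori-Hecke algebra and the nil Hecke algebra are
\begin{align*}
\cH(\q)&=\Z[\q]\langle S,U^{\pm1}\rangle\big/\big((S-\q)(S+1),\ U^2S-SU^2\big),\\
\cH^{\nil}&=\Z\langle S,U^{\pm1}\rangle\big/\big(S^2,\ U^2S-SU^2\big).
\end{align*}
In both we put $\zeta_2=U^2$. We put $\zeta_1=US+SU+(1-\q)U$ in $\cH(\q)$, and $\zeta_1=US+SU$ in $\cH^{\nil}$. If $R$ is a $\Z[\q]$-algebra, we write $\cH_R=\cH(\q)\otimes_{\Z[\q]}R$.

Grade $\cH^{\nil}$ by $\Z/2$, with $S$ and $U$ odd. The parity of the usual basis element $T_w$, for $w\in\Z^2\rtimes\mathfrak{S}_2$, is then the image of $w$ in $\mathfrak{S}_2$. The second Iwahori-Hecke algebra is the twisted tensor product
$$
\cH_2=(\Z\varepsilon_1\times\Z\varepsilon_2)\otimes'\cH^{\nil}=\varepsilon_1\cH^{\nil}\oplus\varepsilon_2\cH^{\nil}.
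$$
Here both factors are subrings, even elements of $\cH^{\nil}$ commute with the idempotents $\varepsilon_i$, and $h\varepsilon_i=\varepsilon_{3-i}h$ for odd $h$.
\end{Pt}

\begin{Pt}\label{blocks}
Let $\cH^{(1)}$ be the Hecke algebra over $k$ of a pro-$p$-Iwahori subgroup of $GL_2(F)$. By \cite[1.1, 2.2, Prop.~3.1]{V04}, it is a product of algebras $\cH^{\gamma}$, where $\gamma$ runs over the $\mathfrak{S}_2$-orbits of characters of $(\F_q^\times)^2$, and
$$
\cH^{\gamma}\simeq\cH_k\ \text{ if }|\gamma|=1\text{ (non-regular)},\qquad
\cH^{\gamma}\simeq\cH_{2,k}\ \text{ if }|\gamma|=2\text{ (regular)}.
$$
The elements $\zeta_1,\zeta_2$ are central in $\cH(\q)$ and $\cH^{\nil}$ by \ref{span} below. Being even, they are also central in $\cH_2$. So a finite dimensional simple $\cH^{(1)}$-module belongs to one component, and $\zeta_1,\zeta_2$ act on it by scalars $\tau_1\in k$ and $\tau_2\in k^\times$. The module is called \emph{supersingular} if $\tau_1=0$, and so is the character $\theta:\zeta_i\mapsto\tau_i$ of $k[\zeta_1,\zeta_2^{\pm1}]$.
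\end{Pt}

\subsection{A common presentation}

\begin{Pt}\label{common}
For $t\in R$, set
$$
\cE_R(t)=R\langle N,U^{\pm1}\rangle\big/\big(N^2-tN,\ U^2N-NU^2\big),\qquad
\zeta_1=UN+NU-tU,\quad\zeta_2=U^2 .
$$
Then $\cH_R=\cE_R(-1-\q)$ with $N=S-\q$, and $\cH^{\nil}_R=\cE_R(0)$ with $N=S$. In both cases $\zeta_1,\zeta_2$ are the elements of \ref{pres}.
\end{Pt}

\begin{Lem}\label{span}
The subalgebra $Z=R[\zeta_1,\zeta_2^{\pm1}]$ is central, and $1,U,N,UN$ span $\cE_R(t)$ over $Z$.
\end{Lem}

\begin{proof}
The element $U^2$ is central by definition. It follows that $U\zeta_1=\zeta_1U$. Moreover $N\zeta_1=NUN=\zeta_1N$. The $Z$-span of $1,U,N,UN$ is stable under left multiplication by $U$ and by $U^{-1}=\zeta_2^{-1}U$. It is stable under left multiplication by $N$, because $NU=\zeta_1+tU-UN$, $N^2=tN$ and $NUN=\zeta_1N$. So it is a left ideal containing $1$.
\end{proof}

\subsection{The action on Laurent polynomials and its faithfulness}

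\begin{Pt}
Let $P=P_R=R[x^{\pm1},y^{\pm1}]$, and let $a\mapsto\bar a$ be the involution exchanging $x$ and $y$. Its ring of invariants is
$$
A=A_R=R[\xi_1,\xi_2^{\pm1}],\qquad \xi_1=x+y,\quad\xi_2=xy.
$$
The divided difference $\partial(a)=(a-\bar a)/(x-y)$ is an $A$-linear map $P\to A$, with
$$
\partial(1)=0,\quad\partial(x)=1,\quad\partial(y)=-1,\quad\partial(x^2)=\xi_1,\quad\partial(x^3)=\xi_1^2-\xi_2 .
$$
Since $a-x\,\partial(a)$ is invariant, $P=A\oplus Ax$. The determinant of two elements of $P$ in the basis $(1,x)$ is
\begin{equation}\label{det}
\det(a,b)=\partial(\bar a\,b),
\end{equation}
because the right hand side is $A$-bilinear, alternating, and equal to $1$ at $(1,x)$.
\end{Pt}

\begin{Prop}\label{key}
Let $f\in P^\times$, $g\in P$, and assume that $t:=\partial(g)$ lies in $R$.
\begin{enumerate}
\item[\rm(i)] The formulas $N(a)=g\,\partial(a)$ and $U(a)=f\bar a$ define an $A$-linear action of $\cE_R(t)$ on $P$. The elements $\zeta_1$ and $\zeta_2$ act by the scalars $\partial(f\bar g)$ and $f\bar f$.
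\item[\rm(ii)] Let $A\to L$ be a homomorphism to a field, which kills neither $\partial(f)$ nor $\partial(f\bar g^2)$. Then the operators $1,U,N,UN$ form a basis of $\End_L(P\otimes_AL)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) As $\partial(a)\in A$, we have $N^2(a)=g\,\partial(g)\,\partial(a)=tN(a)$. The operator $U^2$ is the scalar $f\bar f\in A^\times$. So the relations of $\cE_R(t)$ hold. Finally,
$$
(x-y)\,\zeta_1(a)=f\bar g\,(a-\bar a)+g\,(f\bar a-\bar fa)-(g-\bar g)f\bar a=(f\bar g-\bar fg)\,a .
$$

(ii) The endomorphism algebra has dimension $4$, so it suffices to prove independence. Suppose that $c_1+c_2U+c_3N+c_4UN=0$ with $c_i\in L$. Evaluation at $1$ gives $c_1+c_2f=0$. Since $\det(1,f)=\partial(f)$ is nonzero in $L$, we get $c_1=c_2=0$. Evaluation at $x$ now gives $c_3g+c_4f\bar g=0$. Since $\det(g,f\bar g)=\partial(f\bar g^2)$ is nonzero in $L$, we get $c_3=c_4=0$.
\end{proof}

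\begin{Cor}\label{faithful}
In \ref{key}, suppose that $\partial(f)$ and $\partial(f\bar g^2)$ are nonzero, and that $\partial(f\bar g)$ and $f\bar f$ are algebraically independent over $R$. Then $\cE_R(t)$ acts faithfully on $P$, it is free over $Z$ on $1,U,N,UN$, and its center is $Z$.
\end{Cor}

\begin{proof}
By \ref{key}(i) and algebraic independence, the action embeds $Z$ in $A$. Apply \ref{key}(ii) to the fraction field $L$ of $A$. If $h=z_1+z_2U+z_3N+z_4UN$, with $z_i\in Z$, acts by zero, then all $z_i$ vanish. Together with \ref{span}, this gives faithfulness and freeness. If $h$ is central, it commutes with all of $\End_L(P\otimes_AL)$. It therefore acts by a scalar, and $z_2=z_3=z_4=0$.
\end{proof}

\section{Non-regular components and equivariant $K$-theory}

\subsection{Recollections on $K^{\hG}(\hB)$}

\begin{Pt}\label{recK}
Sending a character of the diagonal torus to its equivariant line bundle gives the standard identifications
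$$
K^{\hG}(\hB)=P_{\Z},\qquad K^{\hG}(\mathrm{pt})=A_{\Z},
$$
with $x=e^{(1,0)}$ and $y=e^{(0,1)}$, cf.\ \cite{Th87} and \cite[Ch.~5--6]{CG97}. The two Demazure operators are
$$
D_s(a)=\frac{a-\bar a}{1-x/y}=-y\,\partial(a),\qquad
D'_s(a)=\frac{a-\bar a\,x/y}{1-x/y}=a-x\,\partial(a).
$$
The \emph{Demazure representation} of $\Z[\q][S]$ on $K^{\hG}(\hB)[\q]=P_{\Z[\q]}$ is the $\Z[\q]$-algebra homomorphism given by
\begin{equation}\label{dem}
S\longmapsto-D_s+\q D'_s=\q+(y-\q x)\,\partial .
\end{equation}
\end{Pt}

\subsection{The representation $\sA(\q)$}

\begin{Th}[{cf.\ \cite[3.3.1, 3.4]{PS19}}]\label{thmK}
The Demazure representation has exactly one extension to a ring homomorphism
$$
\sA(\q):\cH(\q)\longrightarrow\End_{K^{\hG}(\mathrm{pt})[\q]}\big(K^{\hG}(\hB)[\q]\big)
$$
such that $\zeta_1\mapsto\xi_1$ and $\zeta_2\mapsto\xi_2$. It is given by $U(a)=x\bar a$. It is injective and maps the center isomorphically onto $K^{\hG}(\mathrm{pt})[\q]$. These last two properties persist after base change to any integral domain over $\Z[\q]$, in particular to $\Z$ or $k$ with $\q=0$.
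\end{Th}

\begin{proof}
\emph{Existence and faithfulness.} Over any such domain $R$, take $f=x$ and $g=y-\q x$. Then $N=S-\q$ acts as required by \eqref{dem}, and
$$
\partial(g)=-1-\q,\qquad\partial(f\bar g)=\partial(x^2-\q\xi_2)=\xi_1,\qquad f\bar f=\xi_2,\qquad\partial(f)=1,
$$
$$
\partial(f\bar g^2)=\partial(x^3-2\q\xi_2x+\q^2\xi_2y)=\xi_1^2-(1+\q)^2\xi_2=:\Delta\neq0 .
$$
So \ref{key}(i) and \ref{faithful} apply.

\smallskip

\emph{Uniqueness.} Let $R=\Z[\q]$, and let $U'$ be the image of $U$ under any extension with $\zeta_i\mapsto\xi_i$. Write $U'(1)=\alpha+\beta x$ with $\alpha,\beta\in A$. Since $N(1)=0$ and $NU'(1)=\beta(y-\q x)$, the equations $\zeta_1(1)=\xi_1$ and $\zeta_2(1)=\xi_2$ read
\begin{equation}\label{uniq}
(1+\q)\,\alpha=(1-\beta)\,\xi_1,\qquad\alpha^2+\alpha\beta x+\beta\,U'(x)=\xi_2 .
\end{equation}
Hence $(1+\q)\alpha\equiv\xi_1$ and $\alpha^2\equiv\xi_2$ modulo $\beta A$, and so $\beta$ divides $\Delta$. As a polynomial in $\xi_2$ over $\Z[\q,\xi_1]$, the element $\Delta$ has degree one and coprime coefficients. It is therefore irreducible in the factorial ring $A$, and $\beta$ is a unit or a unit times $\Delta$.

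At $\q=-1$, the first equation of \eqref{uniq} shows that $\beta$ becomes $1$, whereas $\Delta$ becomes the non-unit $\xi_1^2$. So $\beta$ is a unit. The units $\pm\xi_2^n$ of $A$ do not involve $\q$, hence $\beta=1$. Now \eqref{uniq} gives $\alpha=0$ and $U'(x)=\xi_2$. Thus $U'$ agrees with $a\mapsto x\bar a$ on the basis $(1,x)$.
\end{proof}

\begin{Rem}\label{remunique}
Uniqueness holds for generic $\q$, as stated in \cite[3.3.1]{PS19}, but it fails after setting $\q=0$. There $S=y\partial$ commutes with the $A$-linear automorphism $1\mapsto1$, $y\mapsto\xi_2y$ of $P$, and conjugation by it changes $U(1)=\xi_1-y$ into $\xi_1-\xi_2y$. So the uniqueness claim in the introduction of \cite{PS19} has to be read generically.
\end{Rem}

\subsection{Supersingular modules}

\begin{Pt}
Let $\theta:\zeta_i\mapsto\tau_i$ be a character of the center $Z$ of $\cH_k$. Applying $-\otimes_{Z,\theta}k$ to the action of $\cH_k$ on $P_k$, we obtain
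$$
\sA_\theta:\cH_\theta\longrightarrow\End_k\big(K^{\hG}(\hB)_\theta\big),
$$
where $K^{\hG}(\hB)_\theta=P_k\otimes_{A_k}k$ via $\xi_i\mapsto\tau_i$. The \emph{standard module} $M_2(\tau_1,\tau_2)$ is the $\cH_k$-module with a basis $m,Um$ such that $Sm=-m$, $SUm=\tau_1m$ and $U^2m=\tau_2m$.
\end{Pt}

\begin{Th}[{cf.\ \cite[3.5]{PS19}}]\label{ssK}
The map $\sA_\theta$ is injective if and only if $\tau_1^2\neq\tau_2$, which holds for every supersingular $\theta$. In that case $\sA_\theta$ is bijective, and $K^{\hG}(\hB)_\theta\simeq M_2(\tau_1,\tau_2)$ is the only simple $\cH_k$-module with central character $\theta$.
\end{Th}

\begin{proof}
By \ref{faithful}, $\cH_\theta$ has basis $1,U,N,UN$. Let $m\neq0$ be the class of $y=\xi_1-x$. As $S=y\partial$ and $U(y)=x^2$, we find, using \eqref{det},
$$
Sm=-m,\qquad SUm=\tau_1m,\qquad U^2m=\tau_2m,\qquad\det(m,Um)=\tau_1^2-\tau_2 .
$$
Suppose $\tau_1^2\neq\tau_2$. These formulas show that the module is standard. The image $\tau_1^2-\tau_2$ of $\Delta$ in $k$ is nonzero, so $\sA_\theta$ is bijective by \ref{key}(ii) with $L=k$. Hence $K^{\hG}(\hB)_\theta$ is the unique simple $\cH_\theta$-module.

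If $\tau_1^2=\tau_2$, the line $km$ is a submodule. Then $\sA_\theta$ is not surjective, and by dimension it is not injective.
\end{proof}

\begin{Rem}\label{remred}
In \cite[3.5.4]{PS19} the isomorphism with $M_2(\tau_1,\tau_2)$ is asserted for all $\theta$, with the same vector $m$. The condition $\tau_1^2\neq\tau_2$ is necessary, however. Any $v$ with $Sv=-v$ lies in the image $km$ of $S$. If $\tau_1^2=\tau_2$, this line is a proper submodule, so $v$ cannot generate.
\end{Rem}

\section{Regular components and equivariant intersection theory}

\subsection{Recollections on $CH^{\hG}(\hB)$}

\begin{Pt}\label{recCH}
Now let $x,y$ be the equivariant first Chern classes of the line bundles attached to the characters $(1,0)$ and $(0,1)$. Then $CH^{\hG}(\hB)=\Z[x,y]$ and $CH^{\hG}(\mathrm{pt})=\Z[\xi_1,\xi_2]$, cf.\ \cite[3.2]{EG98} and \cite[6.6]{Bri97}. After inverting $\xi_2$ we find the same rings as before:
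$$
CH^{\hG}(\hB)_R[\xi_2^{-1}]=P_R,\qquad CH^{\hG}(\mathrm{pt})_R[\xi_2^{-1}]=A_R .
$$
In this theory the \emph{Demazure representation} is $S\mapsto-\partial$. For the disjoint union $\hB^2=\hB\amalg\hB$, we have $CH^{\hG}(\hB^2)_R[\xi_2^{-1}]=P_R^{\oplus2}$.
\end{Pt}

\subsection{The representations $\sA^{\nil}$ and $\sA_2$}

\begin{Th}[{cf.\ \cite[4.3.3, 4.5.2]{PS19}}]\label{thmCH}
Let $R$ be any integral domain, for instance $\Z$, $\F_p$ or $k$.
\begin{enumerate}
\item[\rm(i)] The formula $U(a)=x^2\bar a$ extends the Demazure representation to an injective $R$-algebra homomorphism
$$
\sA^{\nil}:\cH^{\nil}_R\longrightarrow\End_{A_R}\big(CH^{\hG}(\hB)_R[\xi_2^{-1}]\big).
$$
It maps the center isomorphically onto $R[\xi_1,\xi_2^{\pm2}]$, with $\zeta_1\mapsto-\xi_1$ and $\zeta_2\mapsto\xi_2^2$.
\item[\rm(ii)] There is exactly one $R$-algebra homomorphism
$$
\sA_2:\cH_{2,R}\longrightarrow\End_{A_R}\big(CH^{\hG}(\hB^2)_R[\xi_2^{-1}]\big)
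$$
such that $\varepsilon_i$ acts as the $i$-th projection, and a homogeneous $h\in\cH^{\nil}_R$ acts by $\sA^{\nil}(h)$ on both summands, composed with their exchange if $h$ is odd. It is injective.
\end{enumerate}
\end{Th}

\begin{proof}
(i) Take $f=x^2$ and $g=-1$. Then
$$
\partial(g)=0,\qquad\partial(f\bar g)=-\xi_1,\qquad f\bar f=\xi_2^2,\qquad\partial(f)=\partial(f\bar g^2)=\xi_1\neq0 .
$$
So \ref{key}(i) and \ref{faithful} apply.

(ii) The prescribed elements generate $\cH_{2,R}$, which gives uniqueness. Write $h=h_++h_-$ for the even and odd parts of $h\in\cH^{\nil}_R$. In the ring of $2\times2$ matrices over $\cH^{\nil}_R$, let $E_1,E_2$ be the diagonal matrix units and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $J^2=1$ and $JE_i=E_{3-i}J$, the rules $\varepsilon_i\mapsto E_i$ and $h\mapsto h_++h_-J$ define a homomorphism from $\cH_{2,R}$ to this matrix ring. It reads
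$$
\varepsilon_1h+\varepsilon_2h'\longmapsto\begin{pmatrix}h_+&h_-\\h'_-&h'_+\end{pmatrix},
$$
so it is injective. Applying the injective map $\sA^{\nil}$ to each entry gives $\sA_2$.
\end{proof}

\begin{Rem}
If $2$ is invertible, put $\delta=(x-y)/2$, so that $x=\xi_1/2+\delta$ and $\delta^2=\xi_1^2/4-\xi_2$. Then
$$
U(1)=(\xi_1^2/2-\xi_2)+\xi_1\delta,\qquad U(\delta)=-\xi_1(\xi_1^2/4-\xi_2)-(\xi_1^2/2-\xi_2)\,\delta .
$$
These are the columns of the matrix chosen in \cite[4.3.3]{PS19}. Thus, for $R=\F_p$ with $p$ odd, $\sA^{\nil}$ is the distinguished homomorphism of that paper.
\end{Rem}

\subsection{Supersingular modules}

\begin{Pt}
Fix a supersingular character $\theta$ of the central subalgebra $Z^\circ=k[\zeta_1,\zeta_2^{\pm1}]$ of $\cH_{2,k}$, and put $\tau_2=\theta(\zeta_2)$. Define an $\cH_{2,k}$-module $M_\theta=ke_1\oplus ke_2$ by
$$
\varepsilon_ie_j=\delta_{ij}e_j,\qquad S=0,\qquad Ue_1=e_2,\qquad Ue_2=\tau_2e_1 .
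$$
A nonzero submodule is stable under the $\varepsilon_i$, so it contains $e_1$ or $e_2$, and then both. Hence $M_\theta$ is simple, and $Z^\circ$ acts on it by $\theta$.
\end{Pt}

\begin{Lem}\label{kerS}
Let $V$ be an $\cH_{2,k}$-module on which $Z^\circ$ acts by $\theta$. Then $\ker S$ is a submodule, and both $\ker S$ and $V/\ker S$ are direct sums of copies of $M_\theta$. In particular, $M_\theta$ is the only simple module on which $Z^\circ$ acts by $\theta$, and $\ker S$ is the socle of $V$.
\end{Lem}

\begin{proof}
On $V$ we have $SU=-US$, $U^{-1}=\tau_2^{-1}U$ and $S\varepsilon_i=\varepsilon_{3-i}S$. So $\ker S$ is a submodule. Since $S^2=0$, the element $S$ also kills $V/\ker S$. Let $V'$ be either of these two modules. Then $U$ maps $\varepsilon_1V'$ bijectively onto $\varepsilon_2V'$. Hence any basis $(v_j)$ of $\varepsilon_1V'$ gives a decomposition $V'=\bigoplus_j(kv_j\oplus kUv_j)$ into copies of $M_\theta$. The last assertions follow, because $S$ kills $M_\theta$.
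\end{proof}

\begin{Th}[{cf.\ \cite[4.7]{PS19}}]\label{ssCH}
The module $V_\theta=CH^{\hG}(\hB^2)_k[\xi_2^{-1}]\otimes_{Z^\circ,\theta}k$ sits in an exact sequence
$$
0\longrightarrow M_\theta^{\oplus2}\longrightarrow V_\theta\longrightarrow M_\theta^{\oplus2}\longrightarrow0
$$
whose first term is its socle. In particular, $V_\theta$ is not semisimple, and its semisimplification is $M_\theta^{\oplus4}$.
\end{Th}

\begin{proof}
By \ref{thmCH}, we have $V_\theta=(C\oplus Cx)^{\oplus2}$, where $C=A_k/(\xi_1,\xi_2^2-\tau_2)$ has dimension $2$ over $k$. So $\dim V_\theta=8$. The element $S$ acts by $-\partial$ composed with the exchange of the two summands. Its kernel is therefore $C^{\oplus2}$, of dimension $4$. Now apply \ref{kerS}.
\end{proof}

In \cite{PS19}, $\theta$ is a supersingular character of the whole center of $\cH_{2,k}$, and $V_\theta$ is formed with its restriction to $Z^\circ$. By \ref{kerS}, this restriction already determines the simple module, so the two formulations agree.

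\begin{Cor}
Let $p$ be any prime, and let $M$ be a simple supersingular $\cH^{(1)}$-module, with component $\gamma$ and character $\theta$. Then $M$ has dimension $2$. If $\gamma$ is non-regular, then $M\simeq K^{\hG}(\hB)_\theta$. If $\gamma$ is regular, then $M$ is both a submodule and a quotient of $V_\theta$, whose semisimplification is $M^{\oplus4}$.
\end{Cor}

\begin{proof}
Combine \ref{blocks} with \ref{ssK} in the first case, and with \ref{kerS} and \ref{ssCH} in the second.
\end{proof}

\end{document}
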